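\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}
\newcommand\g{\mathfrak g}
\newcommand\h{\mathfrak h}
\newcommand\f{\mathfrak f}
\newcommand\m{\mathfrak m}
\newcommand\n{\mathfrak n}
\newcommand\p{\mathfrak p}
\newcommand\q{\mathfrak q}
\newcommand\s{\mathfrak s}
\newcommand\z{\mathfrak z}
\newcommand\kk{\mathfrak k}
\newcommand\fa{\mathfrak a}
\newcommand\fb{\mathfrak b}
\newcommand\ft{\mathfrak t}
\newcommand\fu{\mathfrak u}
\newcommand\gl{\mathfrak{gl}}
\newcommand\C{\mathbb C}
\newcommand\Q{\mathbb Q}
\newcommand\Z{\mathbb Z}
\newcommand\X{\mathfrak X}
\newcommand\V{\mathcal V}
\newcommand\Nor{\mathcal N}
\newcommand\Ad{\operatorname{Ad}}
\newcommand\ad{\operatorname{ad}}
\newcommand\GL{\operatorname{GL}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\Rad{\operatorname{R}}
\newcommand\codim{\operatorname{codim}}
\newcommand\ini{\operatorname{in}}
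\newcommand\low{\operatorname{low}}
\newtheorem{Thm}{Theorem}[subsection]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Ex}[Thm]{Example}
\newtheorem{Alg}[Thm]{Algorithm}
\numberwithin{equation}{section}
\title[Weyl groups in polynomial time]{Computation of Weyl groups of homogeneous vector bundles in polynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{{\it Key words and phrases}: reductive groups, homogeneous spaces, Weyl groups, invariant valuations, deterministic algorithms}
\begin{document}
\begin{abstract}
Let $G$ be a connected reductive group, $H$ any algebraic subgroup of $G$ and $V$ any $H$-module. We compute the complexity, the Cartan space, the central valuation cone and the Weyl group of $G*_HV$ from Lie algebra data in deterministic polynomial time. The algorithm is the same for all root systems and needs no tables, no points in general position and no algebraic extensions of the field of definition. It rests on an explicit formula for the valuation cone of a homogeneous space of any complexity. When $H$ and $V$ are given inside representations, we also compute the weight lattice in polynomial time.
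\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
All varieties are defined over $\C$. Let $G$ be a connected reductive group with a Borel subgroup $B$ and a maximal torus $T\subset B$, and let $X$ be an irreducible $G$-variety.

\subsection{The invariants}
The {\it complexity} $c_G(X)$ is the least codimension of a $B$-orbit in $X$. The weights of $B$-semiinvariant rational functions on $X$ form the {\it weight lattice} $\X_{G,X}$, whose span in $\ft^*$ is the {\it Cartan space} $\fa_{G,X}$.

A $G$-invariant $\Q$-valued valuation of $\C(X)$, or $G$-valuation for short, is {\it central} if it is trivial on $\C(X)^B$. Its value on a $B$-semiinvariant function then depends only on the weight. In this way central valuations are identified with the points of a cone $\V_{G,X}\subset\fa_{G,X}(\Q)^*$. By theorems of Brion \cite{Brion} and Knop \cite{K2,K3}, this {\it central valuation cone} is a chamber of a finite reflection group $W_{G,X}$, the {\it Weyl group} of $X$. It is the only chamber containing the image of the negative Weyl chamber of $\ft$, so the group and the cone determine each other. We write $\Pi_{G,X}$ for the set of primitive vectors of $\X_{G,X}$ that are outer normals to the facets of $\V_{G,X}$.

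\subsection{Main results}
Losev \cite{L1} gave algorithms computing $\fa_{G,X}$ and $W_{G,X}$ for homogeneous spaces $G/H$, and for homogeneous vector bundles $G*_HV$ with reductive $H$. We treat all homogeneous vector bundles, and do so in polynomial time.

The algebra $\g$ is specified by a Chevalley basis, whose part in $\ft$ is a basis of $\ft(\Q)$. The subgroup $H$ is specified by a basis of $\h$, and $V$ by the matrices of the elements of this basis.

\begin{Thm}\label{Thm:main}
Let $H$ be an algebraic subgroup of $G$, $V$ an $H$-module and $X=G*_HV$. There is a deterministic algorithm that, given $(\g,\h,V)$, computes $c_G(X)$, $\fa_{G,X}$ and the facets of $\V_{G,X}$, hence the simple reflections of $W_{G,X}$. It has the following properties.
\begin{enumerate}
\item It uses only the four arithmetic operations and tests for equality. Their number is bounded by a polynomial in $\dim\g+\dim V$.
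\item If the data have coefficients in $\Q$, or in a number field given as part of the input, then the running time is polynomial in the bit length of the input.
\end{enumerate}
\end{Thm}

The polynomials do not depend on $G$. The main step is Theorem \ref{Thm:formula}, which lists inequalities defining $\V_{G,G/H}$.

The lattice $\X_{G,X}$ is not determined by $(\g,\h,V)$, so its computation needs more input. Put $\widehat G=G\times\C^\times$. A {\it linear presentation} of $(H,V)$ consists of two pieces of data. The first is a nonzero vector $w$ in a $G$-module $E_1$ such that $H$ is the stabilizer of $\C w$. Letting $\C^\times$ act on $E_1$ by scalars, we identify $H$ with $\widehat G_w$. The second is an $H$-embedding of $V$ into a $\widehat G$-module $E_2$. Every pair $(H,V)$ has a linear presentation, by Chevalley's theorem and \cite{BHM}. We specify the modules $E_i$ by weight bases and the matrices of root vectors.

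\begin{Thm}\label{Thm:main2}
Given a linear presentation of $(H,V)$ over a number field, one can compute $\X_{G,G*_HV}$ and $\Pi_{G,G*_HV}$ in deterministic polynomial time.
\end{Thm}

Here time is measured against the size of the presentation, which can be much larger than $\dim\g+\dim V$.

\begin{Rem}
The Weyl group of $X$ equals that of a general orbit, but finding a general orbit is as hard as testing a symbolic determinant. Indeed, take $n\times n$ matrices $A_1,\ldots,A_m$, and let the maximal unipotent subgroup $H=\C^n$ of $G=\operatorname{SL}_2^n$ act on $V=\C^m\oplus\C^n$ by $h(a,b)=(a,b+\sum a_iA_ih)$. A general point of $G*_HV$ has trivial stabilizer iff $\det\sum a_iA_i\not\equiv0$. A deterministic polynomial test for the last condition would imply circuit lower bounds \cite{KI}. We therefore work with orbits and points that may be special.
\end{Rem}

\subsection{Motivations and known results}
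The invariants above enter the Luna--Vust theory of equivariant embeddings, see \cite{T}. Panyushev \cite{P} reduced the computation of Cartan spaces to affine homogeneous spaces, and Losev \cite{L2} settled that case by a classification. The algorithms for Weyl groups in \cite{L1} and for weight lattices in \cite{L3} build on this classification and on further lists. They require one to recognize subalgebras up to conjugacy, and no bounds on the running time are given.

Effective computation has remained a problem even for spherical $H$, as Avdeev stresses in \cite{A1}. His base algorithm handles spherical subgroups regularly embedded in a parabolic subgroup and containing the commutant of its Levi subgroup. In general it takes exponentially many steps. A fast version exists when $H$ contains the whole Levi subgroup \cite{A1,A2}.

The closest predecessor of Theorem \ref{Thm:formula} is Brion's description \cite{Brion} of the valuation cone of a spherical homogeneous space through the stabilizer of a suitable point. Kuit and Sayag \cite{KS} developed it for real spherical spaces, and we borrow the word ``adapted'' from them. Our formula reduces to Brion's in complexity $0$. For positive complexity we use an open orbit of a larger parabolic subgroup, as is done over nonclosed fields in \cite{KK}.

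Several other ideas have earlier sources. Section \ref{S:Cartan} was suggested by Knop's result that degeneration of $\h$ preserves the Cartan space, see \cite[Proposition 3.3.1]{L1}. Degenerations along root subgroups are used in \cite{A1}. Section \ref{S:bundles} uses Knop's central automorphisms \cite{K4}. Raising the rank of a matrix by a search along lines is a standard device, see for instance \cite{GIR}.

\subsection{The structure of the paper}
Sections \ref{S:notation} and \ref{S:known} fix notation and collect general facts. Section \ref{S:Cartan} deals with Cartan spaces, Sections \ref{S:homog} and \ref{S:bundles} with Weyl groups, and Section \ref{S:lattice} with weight lattices. Each of Sections \ref{S:known}--\ref{S:lattice} opens with an account of its results. In Section \ref{S:alg} we assemble the algorithms and prove Theorems \ref{Thm:main} and \ref{Thm:main2}.

\section{Notation and conventions}\label{S:notation}
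Lie algebras of groups are denoted by the matching German letters, and $\Rad_u$ stands for the unipotent radical. Put $U=\Rad_u(B)$. The velocity of $\xi\in\g$ at a point $x$ is written $\xi x$. The {\it normal space} to an orbit $Gx$ in a smooth variety $X$ is the $G_x$-module $T_xX/\g x$.

{\bf The invariant form.} We fix the sum of the Killing form of $[\g,\g]$ and a rational positive definite form on the center of $\g$. It identifies $\g$ with $\g^*$ and $\ft$ with $\ft^*$. For an algebraic subalgebra $\h$ we have $\Rad_u(\h)=\h\cap\h^\perp$.

{\bf Parabolic subgroups.} Let $\Pi$ be the set of simple roots and $e_\gamma$ the root vectors. For $J\subset\Pi$ let $P_J\supset B$ be the parabolic subgroup whose Levi subgroup $L_J\supset T$ has simple roots $J$. If $N=\Rad_u(P_J)$ and $\zeta\in\ft$ has centralizer $L_J$, then $u\mapsto\Ad(u)\zeta$ is an isomorphism $N\to\zeta+\n$.

{\bf Modules.} The isotypic component of highest weight $\lambda$ in a $G$-module $R$ is $R_\lambda$, and $a_\lambda$ is the projection of $a\in R$ to it.

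References to \cite{L1} follow the numbering of the arXiv version.

\section{Known results and constructions}\label{S:known}
\subsection{Introduction}
In Subsection \ref{SS:Weyl} we quote three general results on Weyl groups and reduce to subgroups without characters. In Subsection \ref{SS:val} we express the invariance of a valuation through products of functions and through vector fields.

\subsection{Results about Weyl groups}\label{SS:Weyl}
\begin{Prop}[{\cite[Satz 6.5]{K1}}]\label{Prop:generic}
The space $\fa_{G,X}$ and the group $W_{G,X}$, hence also the cone $\V_{G,X}$, are preserved by dominant generically finite $G$-morphisms. They coincide with those of a general $G$-orbit in $X$.
\end{Prop}

\begin{Prop}[{\cite[Corollary 3.3.13]{L1}}, based on {\cite[Theorem 5.1]{K3}}]\label{Prop:torus}
Let $K_1$ be a normal subgroup of $K_2\subset G$ such that $K_2/K_1$ is a torus and $G/K_1$ is quasiaffine. Then $W_{G,G/K_1}$ acts on $\fa_{G,G/K_2}\subset\fa_{G,G/K_1}$ as $W_{G,G/K_2}$, and acts trivially on the orthogonal complement.
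\end{Prop}

In the next statement $G$-valuations are regarded as homomorphisms from the multiplicative group of $B$-semiinvariant rational functions to $\Q$.

\begin{Prop}[{\cite[S\"atze 9.2, 7.5]{K2}}, see {\cite[Propositions 3.3.7, 3.3.8]{L1}}]\label{Prop:divisor}
Let $D$ be a $G$-stable prime divisor in a normal variety $X$ whose valuation $\nu_D$ is not central. Let $\V'$ be the set of $G$-valuations that restrict to $\C(X)^B$ as nonnegative multiples of $\nu_D$. Then $\V'=\Q_{\geqslant0}\nu+\V_{G,X}$ for some $\nu\in\V'$. If one can take $\nu=\nu_D$, then $\fa_{G,D}=\fa_{G,X}$ and $W_{G,D}=W_{G,X}$.
\end{Prop}

Given $H$, let $H_1$ be the connected subgroup with Lie algebra
\begin{equation}\label{eq:h1}
\h_1=[\h,\h]+(\h\cap\h^\perp).
\end{equation}
It has no nontrivial characters, and $H^\circ/H_1$ is a torus. By Chevalley's theorem $G/H_1$ is quasiaffine. Hence so is $G*_{H_1}V$.

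\begin{Cor}\label{Cor:reduction}
If $\V_{G,G*_{H_1}V}$ is defined by inequalities $\mu\leqslant0$, $\mu\in\Xi$, then $\Xi\subset\fa_{G,G*_HV}$ and the same inequalities define $\V_{G,G*_HV}$.
\end{Cor}
\begin{proof}
Take a general $v\in V$ and apply Propositions \ref{Prop:generic} and \ref{Prop:torus} with $K_2=H_v^\circ$, $K_1=K_2\cap H_1$. The normals to the mirrors of $W_{G,G*_{H_1}V}$ lie in $\fa_{G,G*_HV}$, and $\Xi$ lies in their span. The inequalities define a chamber of $W_{G,G*_HV}$ containing the image of the negative Weyl chamber.
\end{proof}

\subsection{Valuations of quasiaffine varieties}\label{SS:val}
Let $X$ be quasiaffine and let $R\subset\C[X]$ be a $G$-stable subalgebra with fraction field $\C(X)$. Every $B$-semiinvariant rational function is a ratio of highest vectors of $R$. For a unipotent subgroup $N\subset G$ the field $\C(X)^N$ is the fraction field of $R^N$.

A valuation $\nu$ is $G$-invariant iff all subspaces $\{a\in R\mid\nu(a)\geqslant c\}$ are submodules. In this case
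\begin{equation}\label{eq:min}
\nu(a)=\min\{\nu(f)\mid f\text{ is a highest vector of the module generated by }a\}.
\end{equation}
A {\it tail} of $R$ is a weight $\lambda+\mu-\kappa$ such that $(ab)_\kappa\ne0$ for some $a\in R_\lambda$, $b\in R_\mu$. Tails are sums of simple roots. The following lemma is standard.

\begin{Lem}\label{Lem:tails}
An element $z\in\fa_{G,X}(\Q)^*$ lies in $\V_{G,X}$ iff it is nonpositive on all tails of $R$.
\end{Lem}
\begin{proof}
By (\ref{eq:min}), the valuation can only be $\nu(a)=\min\{\langle z,\lambda\rangle\mid a_\lambda\ne0\}$. The condition on tails says that $\nu$ defines an algebra filtration of $R$. The $U$-invariants of the associated graded algebra then form the domain $R^U$. Hence the graded algebra is a domain \cite[Appendix D]{T}, and $\nu$ is a valuation.
\end{proof}

For a valuation $\nu$ and a derivation $\partial$ of a function field put
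$$\nu(\partial)=\inf_{h\ne0}\nu(\partial h/h).$$
The map $h\mapsto\partial h/h$ turns products into sums, so it suffices to let $h$ run over a subring generating the field. In particular, $\nu$ is a $G$-valuation of $X$ iff $\nu(\xi)\geqslant0$ for all vector fields $\xi\in\g$.

Let $N$ be a unipotent group and $\nu$ a valuation of $\C(Y)$. Its {\it Gauss extension} $\widetilde\nu$ to $\C(N\times Y)$ is given by $\widetilde\nu(\sum a_i\otimes b_i)=\min\nu(b_i)$, where the $a_i\in\C[N]$ are linearly independent and $b_i\in\C(Y)$. Let also $\theta_j$ be linearly independent derivations of $\C[N]$, and $\partial_i$ derivations of $\C(Y)$. Then
\begin{equation}\label{eq:gauss}
\widetilde\nu\Big(\sum_i a_i\otimes\partial_i+\sum_j\theta_j\otimes b_j\Big)=\min_{i,j}\{\nu(\partial_i),\nu(b_j)\}.
\end{equation}
The inequality $\geqslant$ is clear. For the opposite one, apply the derivation to functions $1\otimes b$ and $a\otimes1$, and then apply linear functionals to the first tensor factor.

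The first part of the next lemma is a case of the local structure theorem \cite[Section 2]{K3}.

\begin{Lem}\label{Lem:slice}
Put $N=\Rad_u(P_J)$. Let $f$ be an invertible $P_J$-semiinvariant function on a $P_J$-stable open subset $X^0\subset X$. Suppose that its weight $\chi$ has centralizer $L_J$. Define $\pi_f:X^0\to\g$ by $(\pi_f(y),\xi)=(\xi f/f)(y)$, and put $Y=\pi_f^{-1}(\chi)$. Then the action map $N\times Y\to X^0$ is an isomorphism, and every $G$-valuation of $X$ is the Gauss extension of its restriction to $\C(Y)=\C(X)^N$.
\end{Lem}
\begin{proof}
The map $\pi_f$ is $P_J$-equivariant with values in $\chi+\n\cong N$. This gives the isomorphism and shows that $\C[N]$ is generated by the functions $\xi f/f$. So a $G$-valuation $\nu$ is nonnegative on $\C[N]$. For $h=\sum a_i\otimes b_i$ as above we get $\nu(h)\geqslant\min\nu(b_i)$.

Write $h(np)=\sum c_j(n)h_j(p)$ for $n\in N$, $p\in X^0$, with $c_j\in\C[N]$ and $h_j$ in the span of the $N$-translates of $h$. Then $h(n,y)=\sum c_j(nu^{-1})h_j(u,y)$, whence $\nu(h(n,\cdot))\geqslant\nu(h)$ for every fixed $n$. The $b_i$ are linear combinations of the functions $h(n,\cdot)$, so $\nu(b_i)\geqslant\nu(h)$.
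\end{proof}

\section{Computation of Cartan spaces}\label{S:Cartan}
\subsection{Introduction}
Grade $\g$ by the heights of roots. For a subspace $\h\subset\g$ let $\ini\h$ be the span of the lowest degree components of its elements. Conjugation of $\h$ by $U$ does not change $\ini\h$.

\begin{defi}
We call $\h$ {\it shifted} if $[e_{-\alpha},\ini\h]\subset\ini\h$ for all $\alpha\in\Pi$.
\end{defi}

Let $\deg\h$ be the sum of the degrees of the elements of a homogeneous basis of $\ini\h$. Note that $|\deg\h|\leqslant(\dim\g)^2$. Put
$$I(\h)=\{\alpha\in\Pi\mid e_{-\alpha}\notin\fb+\h\}.$$

\begin{Prop}\label{Prop:shift}
Let $H$ be an algebraic subgroup of $G$.
\begin{enumerate}
\item If $\h$ is not shifted, then $\deg(\exp(c\ad e_{-\alpha})\h)<\deg\h$ for some $\alpha\in\Pi$ and $c\in\{1,\ldots,3\dim\h\}$.
\item If $\h$ is shifted, then $c_G(G/H)=\dim\g/(\fb+\h)$ and $\fa_{G,G/H}=\ft\cap(\fb\cap\h)^\perp$.
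\item If $\h$ is shifted, then $\p_{I(\h)}+\h=\g$.
\end{enumerate}
\end{Prop}

\begin{Cor}\label{Cor:normal}
Let $O=Gx$ be an orbit in a smooth irreducible $G$-variety $X$. If $G_x^\circ$ acts on the normal space by unipotent operators, then $\fa_{G,X}=\fa_{G,O}$ and $c_G(X)=c_G(O)+\codim O$.
\end{Cor}

\subsection{Proofs}
\begin{Lem}\label{Lem:sweep}
Let $X$ be smooth, $x\in X$, and let $S\subset B_x$ be a diagonalizable subgroup acting trivially on $T_xX/\fb x$.
\begin{enumerate}
\item All characters from $\X_{G,X}$ are trivial on $S$.
\item If $S$ is a torus and $(\fb_x)^S=\s$, then $c_G(X)=\codim Bx$ and $\fa_{G,X}=\ft\cap\fb_x^\perp$.
\end{enumerate}
\end{Lem}
\begin{proof}
The component $Z$ of $X^S$ through $x$ is smooth, with tangent space $(T_xX)^S$. Hence $BZ$ is dense in $X$. A nonzero $B$-semiinvariant function is therefore defined and nonzero at a point of $Z$, which proves (1).

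For $y\in Z$ the $S$-module $T_yX$ is isomorphic to $T_xX$. If $y$ is near $x$, the map $\fb\to T_yX$ is surjective on all weight spaces of nonzero weight. Its kernel on $\fb^S$ contains $\s$, so it equals $\s$ by semicontinuity. Thus $\dim By=\dim Bx$, and $\fb_y$, $\fb_x$ have the same image in $\fb/\fu$, namely that of $\s$. This holds then for general $y\in X$. For such $y$, Rosenlicht's theorem gives $\fa_{G,X}=\ft\cap\fb_y^\perp$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop:shift} and Corollary \ref{Cor:normal}]
{\it Assertion 1.} Put $d=\dim\h$ and let $\omega$ span $\bigwedge^d\h$. Its lowest component $\omega_0$ spans $\bigwedge^d\ini\h$ and has degree $\deg\h$. If $e=e_{-\alpha}$ does not preserve $\ini\h$, then $e\omega_0\ne0$. The component of degree $\deg\h-1$ of $\exp(ce)\omega$ is a polynomial in $c$ of the form $c\,e\omega_0+O(c^2)$. Its degree is at most $3d$, because $(\ad e)^4=0$. So it is nonzero for some $c\in\{1,\ldots,3d\}$.

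{\it Assertion 2.} We check the hypotheses of Lemma \ref{Lem:sweep} for $x=eH$ and a maximal torus $S$ of $B\cap H$. After a conjugation by $U$ we have $S\subset T$, and the degree zero part of $\ini\h$ is $\s$. The space $\ini\h$ is stable under all $e_{-\gamma}$ with $\gamma>0$, so it contains $e_{-\gamma}$ whenever $\gamma|_\s\ne0$. Hence $S$ acts trivially on $\g/\ini(\fb+\h)$, and this $S$-module is isomorphic to $\g/(\fb+\h)$.

Suppose that $\xi\in(\fu\cap\h)^S$ is nonzero. Let $e_\gamma$ occur in its lowest component $\xi'$. Then $\gamma|_\s=0$. But $[e_{-\gamma},\xi']$ is a nonzero multiple of $\gamma^\vee$ and lies in $\s$, a contradiction. So $(\fb\cap\h)^S=\s$.

{\it Assertion 3.} If $\alpha\in\Pi\setminus I(\h)$, then $e_{-\alpha}\in\ini\h$. Under the action of the negative root vectors, these elements generate the nilradical opposite to $\Rad_u(\p_{I(\h)})$. Hence $\ini(\p_{I(\h)}+\h)=\g$.

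{\it The corollary.} Move $x$ in $O$ so that $\g_x$ is shifted. The torus $S$ above acts trivially on the normal space, so Lemma \ref{Lem:sweep} applies both to $O$ and to $X$.
\end{proof}

\section{Computation of Weyl groups for homogeneous spaces}\label{S:homog}
\subsection{Introduction}
In this section $H$ is connected and has no nontrivial characters, which suffices by Corollary \ref{Cor:reduction}. Put $X=G/H$, $x=eH$, $\fa=\fa_{G,X}$ and
$$\Pi^0=\{\alpha\in\Pi\mid\alpha\perp\fa\},\qquad
\Pi^c=\{\alpha\in\Pi\mid e_{-\alpha}\C(X)^B\ne0\}.$$
To $I\subset\Pi^c$ we attach the groups
$$Q=P_{I\cup\Pi^0},\qquad F=L_{I\cup\Pi^0},\qquad N=\Rad_u(Q),\qquad M=L_I.$$
Let $\n^-$ be opposite to $\n$, and put $B_M=B\cap M$, $U_M=U\cap M$.

\begin{defi}
A pair $(\h,I)$ with $I\subset\Pi^c$ is {\it adapted} if $\q+\h=\g$ and $\h^\perp$ contains an element $\zeta\in\ft(\Q)$ with centralizer $F$.
\end{defi}

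In Subsection \ref{SS:adapted} we construct an adapted pair for a conjugate of $\h$, without knowing $\Pi^c$ in advance.

Let $(\h,I)$ be adapted. For $h\in H\cap Q$ we have $\Ad(h)\zeta-\zeta\in\h^\perp\cap\n=0$. Hence $H\cap Q\subset F$ and $\g=(\h+\f)\oplus\n$. Denote by
$$\varphi:\n^-\to\n$$
the restriction of the projection along $\h+\f$.

Decompose $\n^-=\bigoplus_{\gamma\in\Gamma}E_\gamma$ into simple $M$-modules, where $E_\gamma$ has highest vector $e_{-\gamma}$. A {\it lift} at $\gamma$ is an element $\psi$ of the $M$-module $\Hom(E_\gamma,\m)$ such that
\begin{equation}\label{eq:lift}
\begin{split}
&\eta-\varphi(\eta)-\psi(\eta)\in\h\quad\text{for all }\eta\in E_\gamma,\\
&(m\psi)(e_{-\gamma})\in\fu_M\quad\text{for all }m\in M.
\end{split}
\end{equation}
These are linear equations in $\psi$. For a vector $e$ of an $M$-module, let $\low(e)$ be the set of lowest weights of the submodule generated by $e$.

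\begin{Thm}\label{Thm:formula}
Let $(\h,I)$ be adapted. For each $\gamma\in\Gamma$ there is at most one lift $\psi_\gamma$. Put $\Xi_\gamma=\low(\psi_\gamma)$ if it exists and $\Xi_\gamma=\{\gamma\}$ otherwise. Then the set
$$\Xi=I\cup\low(\varphi)\cup\bigcup_{\gamma\in\Gamma}\Xi_\gamma$$
lies in $\X_{G,X}$, and
$$\V_{G,X}=\{z\in\fa(\Q)^*\mid\langle z,\mu\rangle\leqslant0\text{ for all }\mu\in\Xi\}.$$
\end{Thm}

For spherical $X$ we have $I=\varnothing$ and $M=T$, and a lift can only be zero. Here is a case where a nonzero lift matters.

\begin{Ex}
Let $n$ be even and let $A$ be an invertible skew-symmetric $n\times n$ matrix. Realize $\g=\mathfrak{sp}_{2n}$ by block matrices with symmetric off-diagonal blocks. The matrices
$$\begin{pmatrix}Ac&AcA\\ c&cA\end{pmatrix},\qquad c=c^T,$$
form a shifted subalgebra $\h\cong\mathfrak{sp}_n$ with $\fa=\ft$ and $I(\h)=\{\varepsilon_i-\varepsilon_{i+1}\mid i<n\}$. The pair $(\h,I(\h))$ is adapted, with $M=\GL_n$ and $\Gamma=\{2\varepsilon_n\}$. We have $\varphi(c)=-AcA$. The map $\psi(c)=-Ac$ is a lift, because $M$ replaces $A$ by other skew-symmetric matrices, and these have zero diagonal. We get $\low(\psi)=\{\varepsilon_{n-1}+\varepsilon_n\}$ and $\low(\varphi)=\{2\varepsilon_{n-1}+2\varepsilon_n\}$. So the Weyl group has type $D_n$, as in row 25 of \cite[Table 5.1]{L1}.
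\end{Ex}

\subsection{Construction of adapted pairs}\label{SS:adapted}
Let $X^{reg}$ be the union of the $B$-orbits of maximal dimension, and let $D$ be the union of the components of codimension $1$ of $X\setminus X^{reg}$.

\begin{Lem}\label{Lem:Pic}
\begin{enumerate}
\item $\Pi^c\subset\X_{G,X}$, and $\V_{G,X}$ is nonpositive on $\Pi^c$. In particular, $\Pi^c\perp\Pi^0$.
\item If $\h$ is shifted, then $I(\h)\subset\Pi^c$.
\item $D$ is the zero set of a highest vector of $\C[X]$. Its weight $\chi$ is orthogonal to $\alpha\in\Pi$ iff $\alpha\in\Pi^c\cup\Pi^0$.
\end{enumerate}
Assertions 1 and 2 hold for every quasiaffine homogeneous space.
\end{Lem}
\begin{proof}
If $h\in\C(X)^B$ and $e_{-\alpha}h\ne0$, then $e_{-\alpha}h$ is $B$-semiinvariant of weight $-\alpha$. A central valuation $\nu$ satisfies $\nu(e_{-\alpha}h)\geqslant\nu(h)=0$. This gives (1).

By Rosenlicht's theorem, $\alpha\in\Pi^c$ iff $e_{-\alpha}y\notin\fb y$ for general $y$. The last condition is open on $X^{reg}$. So (2) follows from assertion 2 of Proposition \ref{Prop:shift}.

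Since $H$ has no characters, $\operatorname{Pic}X$ is finite. Thus $D$ is the zero set of some $f\in\C[X]$. By Rosenlicht's theorem on invertible functions, $f$ is semiinvariant under every connected subgroup preserving $D$. So $f$ is a highest vector, and its weight $\chi$ is orthogonal to $\alpha$ iff $D$ is stable under $P_\alpha:=P_{\{\alpha\}}$. For $\alpha\in\Pi^0$ orthogonality is automatic.

Let $\alpha\in\Pi^c$ and let $y$ be general. Then $\dim P_\alpha y=\dim By+1$. Every $B$-orbit in $P_\alpha y$ has codimension at most $1$, so $P_\alpha y\subset X^{reg}$. Hence $P_\alpha D$ is not dense, and $D$ is $P_\alpha$-stable.

Let $\alpha\notin\Pi^c\cup\Pi^0$ and let $y$ be general. Then $By$ is open in $P_\alpha y$. Take a highest vector $f'\in\C[X]$ whose weight is not orthogonal to $\alpha$. It has no zeros on $By$. It has a zero on $P_\alpha y$, since $p\mapsto f'(py)$ is a section of a line bundle of positive degree on $B\backslash P_\alpha\cong\mathbb P^1$. So $P_\alpha y$ meets $X\setminus X^{reg}$. Consequently $P_\alpha D'$ is dense for some component $D'$ of $X\setminus X^{reg}$. As $\dim P_\alpha D'\leqslant\dim D'+1$, this component is a divisor, and $D$ is not $P_\alpha$-stable.
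\end{proof}

\begin{Alg}\label{Alg:adapt}
Let $\h$ be shifted. Start with $I=I(\h)$ and compute
$$\z_I=\z(\f)\cap(\q\cap\h)^\perp,$$
where $\z(\f)$ is the center of $\f$. If a root $\gamma$ of $\n$ is orthogonal to $\z_I$, add to $I$ the simple roots that occur in $\gamma$ and are not in $\Pi^0$, and repeat. Otherwise choose $\zeta\in\z_I\cap\ft(\Q)$ orthogonal to no root of $\n$. Find $\eta\in\n$ with $\zeta+\eta\in\h^\perp$, and $u\in N$ with $\Ad(u)\zeta=\zeta+\eta$. Return $(\Ad(u)^{-1}\h,I)$.
\end{Alg}

\begin{Prop}\label{Prop:adapt}
The algorithm enlarges $I$ at most $\#\Pi$ times and returns an adapted pair.
\end{Prop}
\begin{proof}
The set $I$ grows at every repetition, and $\q+\h=\g$ throughout by Proposition \ref{Prop:shift}. We show by induction that $I\subset\Pi^c$, starting from assertion 2 of Lemma \ref{Lem:Pic}. If $I\subset\Pi^c$, the function of assertion 3 is $Q$-semiinvariant, so it has no zeros on the open orbit $Qx$. Hence $\chi\in\z_I$. As $\chi$ is dominant, a root orthogonal to $\z_I$ involves only simple roots from $\Pi^c\cup\Pi^0$.

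The space $\z_I$ is spanned by the characters of $Q$ that are trivial on $(Q\cap H)^\circ$. So it is rational, and $\zeta$ exists. Finally, $\eta$ exists because $(\q\cap\h)^\perp=\n+\h^\perp$.
\end{proof}

\subsection{Proof of Theorem \ref{Thm:formula}}
{\it Step 1. The slice.} Rescale $\zeta$ to a character of $Q$ trivial on $Q\cap H$. The function $f(qx)=\zeta(q)^{-1}$ on the open set $Qx$ has weight $\zeta$, and $\pi_f(x)\in(\zeta+\n)\cap\h^\perp=\{\zeta\}$. So Lemma \ref{Lem:slice} applies with $X^0=Qx$ and $Y=Fx$.

The highest weights of the $F$-module $\C[Y]$ lie in $\fa$. The commutant of $L_{\Pi^0}$ is normal in $F$, because $I\perp\Pi^0$, and it fixes all highest vectors. Hence it acts trivially on the quasiaffine variety $Y$. It follows that $Y=Mx$, and that the $B_M$-semiinvariant rational functions on $Y$ are the $B$-semiinvariant rational functions on $X$. As $I\subset\fa$, all $T$-weights of $\C[Y]$ lie in $\fa$. So $\ft\cap\fa^\perp$ also acts trivially on $Y$.

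Since $I\subset\fa$, some highest weight of $\C[Y]$ is orthogonal to no root of $M$. Lemma \ref{Lem:slice}, applied to $M$ and $B_M$, gives an open subset $U_M\times Z\subset Y$, where $Z$ is $T$-stable. General $B_M$-orbits in $Y$ therefore have dimension $\dim\fu_M+\dim\fa$. This dimension is attained exactly on $Y^{reg}=Y\cap X^{reg}$. As $\fb_My=(\fa+\fu_M)y$, we obtain the first of the following two statements:
\begin{equation}\label{eq:free}
\fu_M\to T_yY\text{ is injective for }y\in Y^{reg},\qquad \codim_Y(Y\setminus Y^{reg})\geqslant2.
\end{equation}
For the second, note that a divisor in $Y\setminus Y^{reg}$ would lie in $D$. But $D$ is $Q$-stable by Lemma \ref{Lem:Pic}, so it does not meet $Qx$.

{\it Step 2. Reduction to vector fields on $Y$.} By assertion 1 of Lemma \ref{Lem:Pic}, it is enough to consider $z\in\fa(\Q)^*$ that are nonpositive on $I$. By Lemma \ref{Lem:tails}, such $z$ comes from a central $M$-valuation $\nu$ of $Y$. By Lemma \ref{Lem:slice}, $z\in\V_{G,X}$ iff the Gauss extension $\widetilde\nu$ is $G$-invariant, that is, iff $\widetilde\nu(\xi)\geqslant0$ for all $\xi\in\g$.

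For $\eta\in\g$ let $\eta^\flat$ be the $N$-invariant vector field on $N\times Y$ that agrees with $\eta$ along $Y$. Its value at $(u,y)$ is the velocity of $\Ad(u)\eta$. So the fields $\eta^\flat$ and the fields $\xi\in\g$ generate the same $\C[N]$-module, and we may test the former. For $\eta\in\q$ the inequality $\widetilde\nu(\eta^\flat)\geqslant0$ is automatic.

Let $\eta\in\n^-$. With respect to $T_{mx}X=\n\oplus T_{mx}Y$, the velocity of $\eta$ has first component $(m\varphi)(\eta)$. The second component defines a vector field $\Theta(\eta)$ on $Y$, and $\Theta$ is $M$-equivariant.

For an $M_x$-fixed vector $e$ of an $M$-module, denote by $\mathcal C(e)\subset\C[Y]$ the span of the coordinates of the map $mx\mapsto me$. This module is dual to the one generated by $e$. So $\low(e)\subset\X_{G,X}$, and (\ref{eq:min}) gives
\begin{equation}\label{eq:coeff}
\nu\geqslant0\text{ on }\mathcal C(e)\iff z\leqslant0\text{ on }\low(e).
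\end{equation}
The vector fields $\partial$ with $\nu(\partial)\geqslant0$ form an $M$-module. Therefore (\ref{eq:gauss}) shows that $z\in\V_{G,X}$ iff $z\leqslant0$ on $\low(\varphi)$ and $\nu(\Theta(e_{-\gamma}))\geqslant0$ for all $\gamma\in\Gamma$.

Fix $\gamma$ and put $\partial=\Theta(e_{-\gamma})$. It remains to prove that $\nu(\partial)\geqslant0$ iff $z\leqslant0$ on $\Xi_\gamma$. The field $\partial$ is $B_M$-semiinvariant of weight $-\gamma$. Hence on $U_M\times Z$ it has the form
$$\partial=1\otimes\partial_0+\sum_\delta\theta_\delta\otimes b_\delta.$$
Here $\delta$ runs over the positive roots of $M$, $\theta_\delta$ is the left invariant field on $U_M$ given by $e_\delta$, and $b_\delta$ is $B_M$-semiinvariant of weight $-\gamma-\delta$. By Lemma \ref{Lem:slice} and (\ref{eq:gauss}),
\begin{equation}\label{eq:partial}
\nu(\partial)=\min\{\nu(\partial_0),\min_\delta\nu(b_\delta)\}.
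\end{equation}
Observe that a lift $\psi$ satisfies
\begin{equation}\label{eq:tangent}
\partial(mx)=(m\psi)(e_{-\gamma})\,mx\in\fu_M\,mx.
\end{equation}
So a lift can exist only if $\partial_0=0$.

{\it Step 3. The case $\partial_0\ne0$.} The field $\C(Z)$ is the fraction field of $\C[Y]^{U_M}$. On this algebra $\partial_0$ lowers weights by $\gamma$, and $\nu(h)=\min\{\langle z,\lambda\rangle\mid h_\lambda\ne0\}$. Thus $\gamma\in\X_{G,X}$ and $\nu(\partial_0)=-\langle z,\gamma\rangle$. If $b_\delta\ne0$, then $\nu(b_\delta)=-\langle z,\gamma+\delta\rangle\geqslant-\langle z,\gamma\rangle$. So $\nu(\partial)=-\langle z,\gamma\rangle$. As $\Xi_\gamma=\{\gamma\}$, this is what we need.

{\it Step 4. The case $\partial_0=0$.} Now $\partial$ is tangent to general $U_M$-orbits. By (\ref{eq:free}), there is a unique morphism $a:Y^{reg}\to\fu_M$ with $\partial(y)=a(y)y$, and it extends to the smooth variety $Y$. By uniqueness, $a$ is a highest vector of weight $-\gamma$ in the rational $M$-module $\C[Y]\otimes\m$. So there is an $M$-homomorphism
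$$A:E_\gamma\to\C[Y]\otimes\m,\qquad A(e_{-\gamma})=a.$$
We have $A(\eta)(y)\,y=\Theta(\eta)(y)$, since both sides are equivariant in $\eta$ and agree for $\eta=e_{-\gamma}$. Put $\psi(\eta)=A(\eta)(x)$. Then $(m\psi)(\eta)=A(\eta)(mx)$, so $\psi$ is an $M_x$-fixed lift. By (\ref{eq:tangent}), any lift $\psi'$ has $(m\psi')(e_{-\gamma})=a(mx)$ for general $m$, whence $\psi'=\psi$.

Write $a=\sum a_\delta\otimes e_\delta$. The elements $e_\delta$ act on $U_M\times Z$ as right invariant fields on $U_M$. Hence the vectors $(a_\delta)$ and $(b_\delta)$ differ by a matrix invertible over $\C[U_M]$, and (\ref{eq:partial}) gives $\nu(\partial)=\min\nu(a_\delta)$. The functions $a_\delta$ generate the $M$-module $\mathcal C(\psi)$, because $e_{-\gamma}$ generates $E_\gamma$. By (\ref{eq:coeff}), $\nu(\partial)\geqslant0$ iff $z\leqslant0$ on $\low(\psi)=\Xi_\gamma$. \qed

\section{Computation of Weyl groups for homogeneous vector bundles}\label{S:bundles}
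\subsection{Introduction}
Again $H$ is connected and has no nontrivial characters. Put $X=G*_HV$. We look for an orbit with the same Weyl group as $X$, using only conditions of first order.

\begin{defi}
Let a Lie algebra $\kk$ act linearly on $V$. A vector $v$ is {\it stationary} for $\kk$ if $\kk_vV\subset\kk v$.
\end{defi}

The normal space to the orbit of $[1,v]\in X$ is $V/\h v$. So $v$ is stationary for $\h$ iff $\h_v$ acts trivially on this space.

Embed $H$ into $G\times\GL(V)$ as the graph of the representation, and let $\widetilde H$ be its normalizer. The group $\widetilde H$ acts on $V$. It acts on $X$ by $(n,A)[g,v]=[gn^{-1},Av]$, and this identifies $\widetilde H/H$ with the group of $G$-automorphisms of the vector bundle $X$, where automorphisms may move the base.

\begin{Thm}\label{Thm:curve}
Let $C\subset V$ be an irreducible curve that spans $V$. Suppose that its general point is stationary for $\h$ and for $\widetilde\h$. Then
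$$\fa_{G,X}=\fa_{G,G/H_v},\qquad \V_{G,X}=\V_{G,G/H_v}$$
for all but finitely many $v\in C$.
\end{Thm}

Stationary vectors are easy to find. The next lemma holds over any field of characteristic zero.

\begin{Lem}\label{Lem:stationary}
Let $\kk_1,\kk_2$ act on a space $V$ with basis $v_1,\ldots,v_m$. If $v$ is not stationary for one of them, then $\dim\kk_1v+\dim\kk_2v$ increases when $v$ is replaced by $v+cv_i$, for some $i$ and some $c\in\{1,\ldots,2m+1\}$.
\end{Lem}
\begin{proof}
Say $\xi\in\kk_1$, $\xi v=0$ and $\xi v_i\notin\kk_1v$. Let $\xi_1v,\ldots,\xi_rv$ be a basis of $\kk_1v$. For $c\ne0$ the vectors $\xi_1(v+cv_i),\ldots,\xi_r(v+cv_i),\xi v_i$ lie in $\kk_1(v+cv_i)$. They are independent for $c=0$, hence for all but at most $m$ values of $c$. Likewise, $\dim\kk_2(v+cv_i)<\dim\kk_2v$ for at most $m$ values of $c$.
\end{proof}

\subsection{A rigidity statement}
\begin{Prop}\label{Prop:rigid}
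Let $O=Gx$ be an orbit in a smooth irreducible quasiaffine $G$-variety $X$. Suppose that $\g_x$ acts trivially on the normal space, so that $\fa_{G,O}=\fa_{G,X}$. If $\V_{G,O}\cap-\V_{G,O}\subset\V_{G,X}$, then $\V_{G,O}=\V_{G,X}$.
\end{Prop}
\begin{proof}
We may assume that $O$ is not open and, after deleting its boundary, that it is closed. Put $R=\C[X]$ and let $\overline R$ be its image in $\C[O]$. Every tail of $\overline R$ is a tail of $R$, so $\V_{G,X}\subset\V_{G,O}$.

Let $D$ be the exceptional divisor of the blow-up of $O$. Every orbit in $D$ is a finite cover of $O$, so $W_{G,D}=W_{G,O}$ by Proposition \ref{Prop:generic}. The valuation $\nu_D$ is nontrivial. It is zero on the highest vectors of $R$ that survive in $\overline R$, and their weights span $\fa_{G,X}$. Hence $\nu_D$ is not central. By Proposition \ref{Prop:divisor}, $\nu_D=\nu+z$, where $z\in\V_{G,X}$ and $\V'=\Q_{\geqslant0}\nu+\V_{G,X}$.

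Let $\lambda+\mu-\kappa$ be a tail of $\overline R$. There are $a\in R_\lambda$ and $b\in R_\mu$ such that $\nu_D$ is zero on $a$, $b$ and $(ab)_\kappa$. By (\ref{eq:min}),
$$-\langle z,\kappa\rangle=\nu((ab)_\kappa)\geqslant\nu(ab)=-\langle z,\lambda+\mu\rangle.$$
So $-z\in\V_{G,O}$ by Lemma \ref{Lem:tails}. Also $z\in\V_{G,O}$, and the hypothesis gives $-z\in\V_{G,X}$. Therefore $\V'=\Q_{\geqslant0}\nu_D+\V_{G,X}$, and Proposition \ref{Prop:divisor} yields $W_{G,D}=W_{G,X}$.
\end{proof}

\subsection{Proof of Theorem \ref{Thm:curve}}
Let $\Omega$ be the closure of $G[1,C]$ in $X$. Take a general $v\in C$ and put $x=[1,v]$, $O=Gx$. By Proposition \ref{Prop:generic} and Corollary \ref{Cor:normal}, the varieties $O,\Omega,X$ have the same Cartan space, and $\V_{G,O}=\V_{G,\Omega}$. By Proposition \ref{Prop:rigid}, it suffices to show that every $z\in\V_{G,\Omega}\cap-\V_{G,\Omega}$ lies in $\V_{G,X}$. We may assume that $z$ is integral on $\X_{G,X}$.

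{\it Step 1. An action of $\C^\times$ on $X$.} Put $R=\C[X]$. On $R$ and on its quotient modules let $\tau_t$, $t\in\C^\times$, be the operator equal to $t^{\langle z,\lambda\rangle}$ on the isotypic component of weight $\lambda$. It commutes with all $G$-homomorphisms. By Lemma \ref{Lem:tails}, it is multiplicative on the image of $R$ in $\C[\Omega]$.

Let $R^d\subset R$ consist of the functions of degree $d$ on the fibers. As $C$ spans $V$, restriction to $\Omega$ is injective on $R^0$ and on $R^1$. Hence $\tau_t(ab)=\tau_t(a)\tau_t(b)$ for $a\in R^0$ and $b\in R^0+R^1$. Since $G/H$ is quasiaffine, $\tau_t$ defines a birational $G$-automorphism $\sigma_t$ of the vector bundle $X$. The base is homogeneous, so $\sigma_t$ is biregular. A finite-dimensional $\tau$-stable subspace of $R^0+R^1$ embeds $X$ into an affine space, so $\sigma$ is an algebraic action of $\C^\times$. It commutes with $\widetilde H$, because $\widetilde H$ acts on $R^0$ and $R^1$ by $G$-automorphisms.

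Let $R'$ be the algebra generated by $R^0+R^1$. The restriction map $R'\to\C[\Omega]$ intertwines $\sigma$ with $\tau$, as it does so on generators. The same then holds for $R'\to\C[O]$. Thus $O$ is an orbit of $G'=G\times\C^\times$, and
\begin{equation}\label{eq:graph}
\fa_{G',O}=\{(\lambda,\langle z,\lambda\rangle)\mid\lambda\in\fa_{G,X}\}.
\end{equation}

{\it Step 2. This action is central.} An element $(g,t)\in G'_x$ acts on the fiber $V$ by an operator $A$. The pair $(g,A)$ lies in $\widetilde H_v$ and represents $\sigma_t$. So it is central modulo $H$ and acts trivially on $\widetilde\h/\h$, hence on $\widetilde\h v/\h v$. As $v$ is stationary for $\widetilde\h$, the group $(G'_x)^\circ$ also acts trivially on $V/\widetilde\h v$. Therefore it acts on the normal space $V/\h v$ by unipotent operators.

By Corollary \ref{Cor:normal}, $\fa_{G',X}$ is the space (\ref{eq:graph}). This means that $\sigma_t=\tau_t$ on all of $R$. So $\tau_t$ is multiplicative on $R$, and $z$ vanishes on the tails of $R$. By Lemma \ref{Lem:tails}, $z\in\V_{G,X}$. \qed

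\section{Computation of weight lattices}\label{S:lattice}
\subsection{Introduction}
Here $X$ is a smooth irreducible quasiaffine $G$-variety, and $x\in X$ is a point such that $\g_x$ is shifted and acts trivially on the normal space $\Nor$ to $O=Gx$. Put $\fa=\fa_{G,X}=\fa_{G,O}$, define $\Pi^0$ as before, and put $P=P_{\Pi^0}$. Since $\fa$ is spanned by dominant weights, we can fix $\lambda\in\fa(\Q)$ with centralizer $L_{\Pi^0}$.

\begin{Thm}\label{Thm:lattice}
\begin{enumerate}
\item The space $\g_x^\perp$ meets $\lambda+\Rad_u(\p)$. So, moving $x$ by $\Rad_u(P)$, we may assume that $\lambda\in\g_x^\perp$.
\item Under this assumption, $\X_{G,X}$ consists of the characters of $T$ that are trivial on
$$S=\{t\in T\cap G_x\mid t\text{ acts trivially on }T_xX/\fb x\}.$$
\end{enumerate}
\end{Thm}

\subsection{Proof of Theorem \ref{Thm:lattice}}
The algebra $[\p,\p]$ annihilates $\C[O]^U$, so $[\p,\p]y=\fu y$ for general $y\in O$. By Proposition \ref{Prop:shift}, $\dim Ux=\dim Bx-\dim\fa$ is the maximal dimension of a $U$-orbit in $O$. Hence
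\begin{equation}\label{eq:pp}
[\p,\p]\subset\fu+\g_x.
\end{equation}
As $\lambda\perp\fb_x$, there is $\eta\in\fu$ with $\lambda+\eta\in\g_x^\perp$. By (\ref{eq:pp}), $\lambda+\eta$ is orthogonal to $[\p,\p]$. So $\eta\in\Rad_u(\p)$, which proves (1).

Let $T_0\subset T$ be the common kernel of the characters from $\X_{G,X}$. Lemma \ref{Lem:sweep} gives $S\subset T_0$, and we need the opposite inclusion. Put $I=I(\g_x)$ and define $Q,F,N$ as in Section \ref{S:homog}. Then $Qx$ is open in $O$, and $I\subset\X_{G,O}\subset\X_{G,X}$ by Lemma \ref{Lem:Pic}.

Let $X'=G*_{G_x}\Nor$. The leading terms along $O$ of regular functions on $X$ span a $G$-stable subalgebra $R\subset\C[X']$ with fraction field $\C(X')$. Its highest weights lie in $\X_{G,X}$. The $F$-module $R^N$ is generated by highest vectors, and the commutant of $L_{\Pi^0}$ is a normal subgroup of $F$ fixing them. So all $T$-weights of $R^N$ lie in $\X_{G,X}+\Z I=\X_{G,X}$. Thus $T_0$ acts trivially on $\C(X')^N$.

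The group $N\cap G_x$ is connected, so it acts trivially on $\Nor$. Hence the open subset $Q*_{Q_x}\Nor$ of $X'$ has the geometric quotient $F*_{\overline Q_x}\Nor$ by $N$, where $\overline Q_x$ is the image of $Q_x$ in $F$. Any $t\in T_0$ acts trivially on this quotient. That is, for some $u\in N$ the element $ut$ fixes $x$ and acts trivially on $\Nor$. Now $\Ad(ut)\lambda-\lambda\in\g_x^\perp\cap\n=0$, so $u$ centralizes $\lambda$ and $u=1$.

Finally, $\g x=\q x$. By (\ref{eq:pp}), the space $\g x/\fb x$ is spanned by the vectors $e_{-\delta}x$ with $\delta\in\Z I$. So $t$ acts trivially on it, and $t\in S$. \qed

\section{Algorithms}\label{S:alg}
\subsection{Elementary operations}\label{SS:oper}
Let $k$ be the coefficient field of the input. We compute over $k$ and over $k(t)$. When $k$ is a number field, given by a minimal polynomial, ranks, kernels, echelon forms and solutions of linear systems over both fields are found in polynomial time, since they reduce to determinants over a polynomial ring in at most two variables over $\Z$. Linear programs over $\Q$ and Hermite normal forms also take polynomial time, see \cite{Sch}. We need five more operations.

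(a) {\it Shifting.} By Proposition \ref{Prop:shift}, at most $2(\dim\g)^2$ conjugations by elements $\exp(ce_{-\alpha})$, $1\leqslant c\leqslant3\dim\g$, make $\h$ shifted. Each is found by trying all $\alpha$ and $c$. We keep the original basis of $\h$ and the product of these matrices, so all entries have polynomial length.

(b) {\it Making a vector stationary} for one or two algebras. By Lemma \ref{Lem:stationary} this takes at most $2\dim V$ steps. Altogether we add an integer vector with polynomially bounded entries.

(c) {\it Generating a submodule.} Apply the basis elements of the acting algebra to the generators repeatedly, keeping a vector only if it enlarges the span. Every vector kept is obtained from a generator by a word whose length is at most the dimension of the module. By duality one also finds the largest submodule contained in a subspace.

(d) {\it Choosing a rational vector off root hyperplanes.} The reduced echelon basis $\zeta_1,\ldots,\zeta_r$ of a rational subspace of $\ft$ is rational. For some integer $c$ with $1\leqslant c\leqslant(\dim\g)^2$, the vector $\sum c^i\zeta_i$ is orthogonal only to the roots that are orthogonal to the whole subspace.

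(e) {\it Solving $\Ad(u)\zeta=\zeta+\eta$.} Here $\zeta$ has centralizer $L_J$, $\eta\in\n=\Rad_u(\p_J)$, and we want the matrix of $u\in N$ in a given module. Define $\rho\in\ft\cap[\g,\g]$ by $\alpha(\rho)=0$ for $\alpha\in J$ and $\alpha(\rho)=1$ for $\alpha\in\Pi\setminus J$. The operator $\ad(\zeta+\eta)$ is invertible on $\n$. So $\rho'=\Ad(u)\rho$ is the unique solution in $\rho+\n$ of the linear system $[\zeta+\eta,\rho']=0$. Let $p_i,p_i'$ be the spectral projections of $\rho,\rho'$ for the eigenvalue $i$. We have $p_iu^{-1}p_i=p_i$, whence $u=\sum_ip_i'p_i$.

Each of these operations takes polynomial time. Over an arbitrary $k\subset\C$ it takes polynomially many operations in $k$, as all degrees in $t$ stay polynomially bounded.

\subsection{Cartan spaces and Weyl groups}
\begin{Alg}\label{Alg:main}
The input is $(\g,\h,V)$. Let $v_1,\ldots,v_m$ be the basis of $V$.
\begin{enumerate}
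\item Find $v\in V$ stationary for $\h$, and conjugate $\h_v$ to a shifted subalgebra $\kk$. Output
$$\fa=\ft\cap(\fb\cap\kk)^\perp,\qquad c=\dim\g/(\fb+\kk)+\dim V/\h v.$$
\item Compute $\h_1$ by (\ref{eq:h1}), and its normalizer $\widetilde\h_1$ in $\g\oplus\gl(V)$.
\item Working over $k(t)$, find $v_0\in\Z^m$ such that $v(t)=v_0+\sum_it^iv_i$ is stationary for $\h_1$ and $\widetilde\h_1$.
\item Shift the stabilizer of $v(t)$ in $\h_1$. Find its Cartan space by Proposition \ref{Prop:shift}, and apply Algorithm \ref{Alg:adapt} after the reduction described below.
\item Compute the set $\Xi$ of Theorem \ref{Thm:formula}. Output the extremal rays of the cone generated by $\Xi$, and the corresponding reflections of $\fa$.
\end{enumerate}
The stabilizer in (4) may have characters. The reduction consists in replacing it by its ideal (\ref{eq:h1}), shifting this ideal and recomputing the Cartan space and $\Pi^0$.
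\end{Alg}

\begin{proof}[Proof of Theorem \ref{Thm:main}]
Step 1 is correct by Proposition \ref{Prop:shift} and Corollary \ref{Cor:normal}. Steps 3--5 involve finitely many nonzero elements of $k(t)$. So for all but finitely many $t_0\in\C$ they specialize to the same computation for the vector $v(t_0)$. In particular, the spaces $\z_I$ computed over $k(t)$ are rational. Indeed, the entries of their reduced echelon bases take rational values at almost all $t_0\in\C$, and hence are constant.

By Proposition \ref{Prop:adapt}, Theorem \ref{Thm:formula} and Corollary \ref{Cor:reduction}, the set $\Xi$ defines the central valuation cone of $G/(H_1)_{v(t_0)}$. If $V\ne0$, the curve $t\mapsto v(t)$ spans $V$, and Theorem \ref{Thm:curve} shows that this is the cone of $G*_{H_1}V$. If $V=0$, there is nothing to show. By Corollary \ref{Cor:reduction} again, $\Xi$ defines $\V_{G,X}$. So the extremal rays are the outer normals to its facets.

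Let us estimate the cost. The loop in Algorithm \ref{Alg:adapt} changes only the subset $I$. The second condition in (\ref{eq:lift}) says that $\psi$ lies in the largest $M$-submodule of $\{\psi\mid\psi(e_{-\gamma})\in\fu_M\}$. So a lift is found by operation (c) and one linear system. The sets $\low(e)$ are found by (c) and by taking the common kernel of the $e_{-\alpha}$, $\alpha\in I$. All modules here have dimension at most $(\dim\g)^2$. Each element of $\Xi$ is a root or a sum of two roots. So the extremal rays are found by linear programs whose number and size are polynomial in $\dim\g$.

Thus we make polynomially many calls to the operations of Subsection \ref{SS:oper}. Every matrix that occurs is obtained from the input through a number of successive calls bounded by an absolute constant. Both estimates follow.
\end{proof}

\subsection{Weight lattices}
\begin{proof}[Proof of Theorem \ref{Thm:main2}]
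The smooth variety $\widehat X=\widehat G*_HV$ is the locally closed subset $\widehat G(\{w\}\times V)$ of $E=E_1\oplus E_2$. It is a principal $\C^\times$-bundle over $X=G*_HV$, so $\X_{G,X}=\X_{\widehat G,\widehat X}\cap\X(T)$.

Find $v\in V$ stationary for $\h$ and put $x=(w,v)$. Then $T_x\widehat X=\widehat\g x+V$. Using operations (a), (d) and (e) for $\widehat G$, move $x$ and its tangent space into the position of Theorem \ref{Thm:lattice}.

Let $\widehat T=T\times\C^\times$, and let $\Lambda\subset\X(\widehat T)$ be generated by the weights occurring in $x$. The character group of $\widehat T\cap\widehat G_x$ is $\X(\widehat T)/\Lambda$. The eigenspaces of this group in $E$ are obtained by sorting the weights of $E$ into cosets of $\Lambda$. For each coset, compare the projections of $T_x\widehat X$ and $\widehat\fb x$ to the eigenspace. By Theorem \ref{Thm:lattice}, $\X_{\widehat G,\widehat X}$ is generated by $\Lambda$ and the cosets for which the two projections differ.

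These steps and the intersection with $\X(T)$ need only linear algebra and Hermite normal forms. Finally, $\Pi_{G,X}$ consists of the primitive vectors of $\X_{G,X}$ on the rays given by Algorithm \ref{Alg:main}.
\end{proof}

\begin{thebibliography}{BHM}
\bibitem[A1]{A1} R. Avdeev, {\it Degenerations of spherical subalgebras and spherical roots}, arXiv:1905.01169.
\bibitem[A2]{A2} R. Avdeev, {\it On computing the spherical roots for a class of spherical subgroups}, arXiv:2604.07056.
\bibitem[BHM]{BHM} A. Bia{\l}ynicki-Birula, G. Hochschild, G. D. Mostow, {\it Extensions of representations of algebraic linear groups}, Amer. J. Math. 85 (1963), 131--144.
\bibitem[Br]{Brion} M. Brion, {\it Vers une g\'en\'eralisation des espaces sym\'etriques}, J. Algebra 134 (1990), 115--143.
\bibitem[GIR]{GIR} W. de Graaf, G. Ivanyos, L. R\'onyai, {\it Computing Cartan subalgebras of Lie algebras}, Appl. Algebra Engrg. Comm. Comput. 7 (1996), 339--349.
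\bibitem[KI]{KI} V. Kabanets, R. Impagliazzo, {\it Derandomizing polynomial identity tests means proving circuit lower bounds}, Comput. Complexity 13 (2004), 1--46.
\bibitem[K1]{K1} F. Knop, {\it Weylgruppe und Momentabbildung}, Invent. Math. 99 (1990), 1--23.
\bibitem[K2]{K2} F. Knop, {\it \"Uber Bewertungen, welche unter einer reduktiven Gruppe invariant sind}, Math. Ann. 295 (1993), 333--363.
\bibitem[K3]{K3} F. Knop, {\it The asymptotic behavior of invariant collective motion}, Invent. Math. 116 (1994), 309--328.
\bibitem[K4]{K4} F. Knop, {\it Automorphisms, root systems, and compactifications of homogeneous varieties}, J. Amer. Math. Soc. 9 (1996), 153--174.
\bibitem[KK]{KK} F. Knop, B. Kr\"otz, {\it Reductive group actions}, arXiv:1604.01005.
\bibitem[KS]{KS} J. J. Kuit, E. Sayag, {\it On the little Weyl group of a real spherical space}, arXiv:2006.03516.
\bibitem[L1]{L1} I. V. Losev, {\it Computation of Weyl groups of $G$-varieties}, Represent. Theory 14 (2010), 9--69; arXiv:math/0612559.
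\bibitem[L2]{L2} I. V. Losev, {\it Computation of the Cartan spaces of affine homogeneous spaces}, arXiv:math/0606101.
\bibitem[L3]{L3} I. V. Losev, {\it Computation of weight lattices of $G$-varieties}, arXiv:0709.0667.
\bibitem[P]{P} D. I. Panyushev, {\it Complexity and nilpotent orbits}, Manuscripta Math. 83 (1994), 223--237.
\bibitem[S]{Sch} A. Schrijver, {\it Theory of linear and integer programming}, Wiley, 1986.
\bibitem[T]{T} D. A. Timashev, {\it Homogeneous spaces and equivariant embeddings}, Encyclopaedia Math. Sci. 138, Springer, 2011.
\end{thebibliography}
\end{document}
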